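\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Curvature of random metrics and the round sphere]{Scalar curvature of random metrics and the extremality of the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that a small Gaussian conformal perturbation changes the sign of the scalar curvature of a compact manifold. Canzani, Jakobson and Wigman found its exponential rate of decay on surfaces. We find the rate in every dimension, under the optimal decay condition on the coefficients. We then prove their conjecture that, among positively curved metrics of given area on $S^2$, the round metric makes this probability asymptotically smallest, for every value of the heat parameter. The same holds for all admissible power-law coefficients, and the round metric is the only minimizer.
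\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how likely a small random conformal deformation is to change the sign of the scalar curvature, and to find the metric on the $2$-sphere for which this is least likely.

We use the model of Canzani, Jakobson and Wigman \cite{CJW}. A reference metric $g_0$, whose scalar curvature $R_0$ has no zeros, is replaced by $g_1=e^{af}g_0$. Here $f$ is a Gaussian series in the Laplace eigenfunctions, with coefficients $c_j$. Let $P_2(a)$ be the probability that the scalar curvature of $g_1$ differs in sign from $R_0$ somewhere. On a surface, if $c_j=O(\lambda_j^{-s})$ with $s>2$, then \cite[Theorem 3.3]{CJW} states that
\begin{equation}\label{eq:CJW}
C_1a\,e^{-1/(2a^2\sigma_v^2)}\le P_2(a)\le e^{C_2/a-1/(2a^2\sigma_v^2)}\qquad(a\to0),
\end{equation}
where $\sigma_v^2$ is the maximal variance of $v=\Delta_0f/R_0$. This estimate leads to two questions.

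\begin{question}\label{q1}
What is the exponential rate of $P_2(a)$ in dimension $n>2$?
\end{question}

In that case the curvature is no longer governed by a Gaussian field, and \cite[\S6]{CJW} gives only upper bounds. Theorem \ref{thm:rate} determines the rate for all $n\ge2$ and both signs of $R_0$. It replaces $e^{C_2/a}$ by a power of $a$, and it holds in the optimal range $s>1+n/4$. Its proof is a standard discretization argument. For $n=2$ a polynomial prefactor also follows from \cite{Pit}, and finer asymptotics are known for smooth Gaussian fields \cite{AT,Cheng,KTT}.

\begin{question}\label{q2}
What is the optimal value of the rate in \eqref{eq:CJW} over all positively curved metrics of given area on $S^2$?
\end{question}

For $c_j=e^{-\lambda_jT/2}/\lambda_j$, it was shown in \cite[Theorem 3.6, Corollary 3.9]{CJW} that the round metric has a smaller $\sigma_v$ than any given competitor, provided that $T$ is small enough or large enough. The thresholds depend on the competitor. It was conjectured in \cite[\S3.3]{CJW} that the round metric is extremal for all $T$. Our main result, Theorem \ref{thm:main}, proves this conjecture. It also covers $c_j=\lambda_j^{-s}$ for all $s>3/2$. In terms of the heat kernel $e(x,y,T)$ and the Gauss curvature $K>0$ of a metric of area $4\pi$, the result says that
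\[
\max_{x\in S^2}\frac{4\pi e(x,x,T)-1}{K(x)^2}\ \ge\ \sum_{l\ge1}(2l+1)e^{-l(l+1)T}\qquad\text{for all }T>0,
\]
with equality only for the round metric.

The conjecture was motivated by local results on the heat trace \cite{Mor,EI}. We use no heat trace inequality. For small $T$ we work at a point of least curvature, using the comparison theorem of Cheeger and Yau \cite{CY} and a Li--Yau inequality of Baudoin and Garofalo \cite{BG}. For the remaining $T$ we transplant all spherical harmonics by Hersch's balanced conformal map \cite{Hersch}. The combination of conformal transplantation with convexity is familiar from the study of spectral sums \cite{LM}. Our measure of distance to the round metric is an $H^{-1}$ norm, as in the stability theorem for Hersch's inequality in \cite{KNPS}. The curvature enters through two consequences of Bochner's formula, Lemmas \ref{lem:bochner} and \ref{lem:lambda}.

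The model is set up in section \ref{sec:model}. Question \ref{q1} is answered in section \ref{sec:rate}, and Question \ref{q2} in section \ref{sec:S2}. Appendix \ref{app} verifies the elementary inequalities used in section \ref{sec:S2}.

\subsection{Conventions}
Manifolds are smooth, closed and connected, and reference metrics are smooth. Laplacians are nonpositive. Constants $C,C_1,\dots$ are positive and independent of $a$. Statements in \cite{CJW} are numbered as in the arXiv version.

\section{Random metrics in a conformal class}\label{sec:model}

Let $(M,g_0)$ have dimension $n\ge2$. Let $\phi_j$ be an orthonormal basis of eigenfunctions of $-\Delta_0$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. We put
\[
f=-\sum_{j\ge1}a_jc_j\phi_j,\qquad g_1=e^{af}g_0,
\]
where the $a_j$ are independent standard Gaussians, $c_j>0$ and $a>0$.

\subsection{Smoothness}

\begin{prop}\label{prop:smooth}
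Let $c_j=O(\lambda_j^{-s})$ with $s>1+n/4$. If $0<\alpha<\min(1,2s-2-n/2)$, then $f\in C^{2,\alpha}$ a.s.
\end{prop}

\begin{proof}
We use the standard bounds $\sum_{\lambda_j\le\Lambda}|\nabla^m\phi_j|^2\le C_m\Lambda^{m+n/2}$. Let $D$ be a coordinate derivative of order at most two, and let $d=d(x,y)$. Summing over dyadic $\Lambda$ gives
\[
\E|Df(x)-Df(y)|^2\le C\sum_\Lambda\Lambda^{2+n/2-2s}\min(1,\Lambda d^2)\le C_1d^{2\alpha'}
\]
for any $\alpha'<\min(1,2s-2-n/2)$. Kolmogorov's criterion finishes the proof.
\end{proof}

The range of $s$ is optimal. If $c_j=\lambda_j^{-s}$ with $s\le1+n/4$, then $\sum\lambda_j^2c_j^2=\infty$ by Weyl's law, so $\Delta_0f\notin L^2$ a.s.

\subsection{Scalar curvature}
Put $\beta=(n-1)(n-2)/4$. The scalar curvature $R_1$ of $g_1$ satisfies
\[
R_1e^{af}=R_0-(n-1)a\Delta_0f-\beta a^2|\nabla_0f|^2 .
\]
Assume that $R_0$ has no zeros. For $z=(z_0,z')\in\R\oplus T_xM$ let
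\[
V_x(z)=\frac{(n-1)z_0+\beta|z'|^2}{R_0(x)},\qquad \mathcal A_x=\{z:V_x(z)\ge1\}.
\]
With $J(x)=(\Delta_0f(x),\nabla_0f(x))$ we have
\[
P_2(a)=\Prob\{\exists x\in M:\ aJ(x)\in\mathcal A_x\}.
\]
The covariance $\Gamma(x)$ of $J(x)$ is positive definite. Indeed, a linear combination of the components of $J(x)$ with zero variance annihilates every $\phi_j$, hence every smooth function, and so it is trivial.

\section{The probability that $R_1$ changes sign}\label{sec:rate}

For $\xi\in T_xM$ put $\sigma^2(x,\xi)=\Var\big((n-1)\Delta_0f(x)+2\beta\,\partial_\xi f(x)\big)$. Define
\[
I=\begin{cases}
\displaystyle\min_x\min_\xi\frac{(R_0(x)+\beta|\xi|^2)^2}{2\sigma^2(x,\xi)},&R_0>0,\\[3mm]
\displaystyle\min_x\max_\xi\frac{(|R_0(x)|-\beta|\xi|^2)_+^2}{2\sigma^2(x,\xi)},&R_0<0.
\end{cases}
\]
For $n=2$ this is $1/(2\sigma_v^2)$.

\begin{theorem}\label{thm:rate}
Let $n\ge2$, let $R_0$ have no zeros, and let $s,\alpha$ be as in Proposition \ref{prop:smooth}. Then, as $a\to0$,
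\[
C_1a\,e^{-I/a^2}\le P_2(a)\le C_2\,a^{1-n-2n/\alpha}e^{-I/a^2}.
\]
In particular $a^2\ln P_2(a)\to-I$.
\end{theorem}

\begin{proof}
We have $\beta|z'|^2=\max_\xi(2\beta\langle\xi,z'\rangle-\beta|\xi|^2)$. If $R_0>0$, it follows that $\mathcal A_x$ is the union of the half-spaces
\[
(n-1)z_0+2\beta\langle\xi,z'\rangle\ge R_0+\beta|\xi|^2 .
\]
If $R_0<0$, then $\mathcal A_x$ is convex, and the opposite half-spaces are its supporting half-spaces. In both cases we obtain
\[
I=\min_x\min_{z\in\mathcal A_x}\tfrac12|\Gamma(x)^{-1/2}z|^2>0.
\]

For the lower bound, fix a minimizing pair $(x,z)$. Choose linear coordinates $(y_0,y')$ in which $J(x)$ is standard Gaussian and $z=(\sqrt{2I},0)$. The boundary of $\mathcal A_x$ is smooth, so near $z$ this set contains $\{y_0\ge\sqrt{2I}+C|y'|^2\}$. For small $a$, the set $a^{-1}\mathcal A_x$ therefore contains
\[
\{|y'|\le1,\ Ca\le y_0-\sqrt{2I}/a\le(C+1)a\}.
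\]
The Gaussian measure of this set is at least $C_1ae^{-I/a^2}$.

For the upper bound, Fernique's theorem gives $C$ such that $\|aJ\|_{C^\alpha}\le C$ outside an event of probability $O(e^{-(I+1)/a^2})$. Choose a net in $M$ with mesh $a^{2/\alpha}$ and $O(a^{-2n/\alpha})$ points. Suppose that $\|aJ\|_{C^\alpha}\le C$ and $aJ(x)\in\mathcal A_x$. Then $V_y(aJ(y))\ge1-O(a^2)$ at the nearest net point $y$. Since $V_y$ is affine in $z_0$, the vector $aJ(y)$ is within $O(a^2)$ of $\mathcal A_y$. Hence
\[
|\Gamma(y)^{-1/2}J(y)|\ge\sqrt{2I}/a-O(a).
\]
For a standard Gaussian vector in $\R^{n+1}$ this has probability $O(a^{1-n}e^{-I/a^2})$. We sum over the net.
\end{proof}

\begin{remark}
The exponent in \cite[Proposition 6.1]{CJW}, where $R_0<0$, corresponds to taking $\xi=0$ instead of maximizing over $\xi$.
\end{remark}

\section{Comparison theorem on the $2$-sphere}\label{sec:S2}

\subsection{Statement of the main result}
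We write $\sigma_v^2(g)$ and $P_2(a;g)$ to indicate the reference metric. The unit round metric is denoted by $g_*$.

\begin{theorem}\label{thm:main}
Let $g$ be a metric on $S^2$ with positive curvature and area $4\pi$. Let
\[
c_j=e^{-\lambda_jT/2}/\lambda_j\quad(T>0),\qquad\text{or}\qquad c_j=\lambda_j^{-s}\quad(s>3/2).
\]
Then $\sigma_v^2(g)\ge\sigma_v^2(g_*)$, with equality only if $g$ is round. Consequently, if $g$ is not round, there is $\epsilon>0$ such that
\[
P_2(a;g_*)\le e^{-\epsilon/a^2}P_2(a;g)\qquad\text{for all small }a .
\]
\end{theorem}

Other areas reduce to $4\pi$ by scaling. The last assertion follows from the first and Theorem \ref{thm:rate}.

Let $\mu$ and $\mu_*$ be the area measures of $g$ and $g_*$, divided by $4\pi$. From now on the eigenfunctions $\phi_j$ of $g$ are orthonormal in $L^2(\mu)$. We have $c_j^2\lambda_j^2=F(\lambda_j)$, where
\[
F(\lambda)=e^{-T\lambda}\qquad\text{or}\qquad F(\lambda)=\lambda^{-p},\quad p=2s-2>1.
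\]
Put $E_l=l(l+1)$ and
\[
q(x)=\sum_{j\ge1}F(\lambda_j)\phi_j(x)^2,\qquad Z=\sum_{l\ge1}(2l+1)F(E_l).
\]
Then $16\pi\sigma_v^2(g)=\max(q/K^2)$ and $16\pi\sigma_v^2(g_*)=Z$, where $K$ is the Gauss curvature of $g$.

\emph{For the rest of this section we assume that $g$ is not round and that}
\begin{equation}\label{eq:H}
q\le ZK^2\quad\text{on }S^2 .
\end{equation}
We shall reach a contradiction. By Gauss--Bonnet $\int K\,d\mu=1$, so $k:=\min K$ lies in $(0,1)$. Note that \eqref{eq:H} implies
\begin{equation}\label{eq:Hmin}
\min q\le k^2Z .
\end{equation}

\subsection{Pointwise bounds for the heat kernel}
Let $q_t$ and $Z_t$ denote $q$ and $Z$ for $F=e^{-t\lambda}$, and put $\Omega(t)=t(1+Z_t)$. Thus $1+q_t(x)=4\pi e(x,x,t)$.

By \cite{CY}, if the curvature is at least $\kappa$, then the heat kernel is bounded below by that of the simply connected surface of constant curvature $\kappa$ at the same distance. Taking $\kappa=0$ and $\kappa=k$ gives
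\begin{equation}\label{eq:CY}
q_t\ge\frac1t-1,\qquad q_t\ge\frac{\Omega(kt)}t-1 .
\end{equation}
These bounds are useless for large $t$, so we also extrapolate from $t=2/3$. Put
\[
b(k)=\frac12+\frac k3+\frac{2k^2}{45},\qquad r(k)=\frac{2k/3}{e^{4k/9}-1}.
\]

\begin{lemma}\label{lem:LY}
For $t\ge2/3$ we have $q_t\ge b\exp\big(-(t-\frac23)\,r\,(1+1/b)\big)$.
\end{lemma}

\begin{proof}
When $K\ge k>0$, the inequality of \cite[\S2.3]{BG} for positive solutions $u$ of the heat equation on a surface reads
\[
|\nabla\ln u|^2\le e^{-2kt/3}\,\partial_t\ln u+\frac{2k}3\,\frac{e^{-4kt/3}}{1-e^{-2kt/3}} .
\]
Apply it to $u=e(x,\cdot,t)$ at the point $x$ and time $t=2/3$. It gives $-\partial_t\ln(1+q_t)\le r$ at that time. By \eqref{eq:CY} and Lemma \ref{lem:Omega}(i), $q_{2/3}\ge b$. Hence $-\partial_t\ln q_t\le r(1+1/b)$ at $t=2/3$. The function $t\mapsto\ln q_t(x)$ is convex, so it lies above its tangent line there.
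\end{proof}

\subsection{Two consequences of Bochner's formula}
Since $|\nabla^2u|^2\ge\frac12(\Delta u)^2$, Bochner's formula gives
\begin{equation}\label{eq:Boch}
\int K|\nabla_gu|^2\,d\mu\le\frac12\int(\Delta_gu)^2\,d\mu .
\end{equation}

Let $X=(X_1,X_2,X_3)$ be the inclusion $S^2\subset\R^3$. By uniformization and Hersch's lemma \cite{Hersch}, we may assume that $g=\rho g_*$ and $\int X\,d\mu=0$. Then
\[
\eta:=\rho-1=\sum_{l\ge2}\eta_l ,
\]
where $\eta_l$ is a spherical harmonic of degree $l$. We also put $\eta_1=0$. With norms in $L^2(\mu_*)$, define
\[
W=\sum_{l\ge2}\frac{2\|\eta_l\|^2}{E_l-2}.
\]
Since $g$ is not round, $W>0$. Below, $\nabla$ and $\Delta$ without subscript refer to $g_*$, and they act componentwise on maps to $\R^3$.

\begin{lemma}\label{lem:bochner}
There is a smooth map $\zeta:S^2\to\R^3$ such that
\[
\Delta_g(X+\zeta)=-2X,\qquad\int|\nabla\zeta|^2d\mu_*=2W .
\]
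Moreover,
\begin{equation}\label{eq:Kmu}
\int K\,d\mu_*\le1-kW .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\sum_{l\ge2}2\eta_l/(E_l-2)$, so that $\Delta\omega+2\omega=-2\eta$. Solve $\Delta\psi=-2\omega$, and put $\zeta=\omega X+\nabla\psi$, where $\nabla\psi$ is viewed as a vector in $\R^3$. We have
\[
\Delta(\omega X)=(\Delta\omega-2\omega)X+2\nabla\omega,\qquad
\Delta(\nabla\psi)=\nabla\Delta\psi-2(\Delta\psi)X .
\]
The second identity follows from Bochner's formula for $\nabla\psi\cdot\nabla X_i$ and from $\nabla^2X_i=-X_ig_*$. Adding the two gives $\Delta\zeta=-2\eta X$. Therefore $\Delta_g(X+\zeta)=-2X$ and
\[
\int|\nabla\zeta|^2d\mu_*=2\int\eta\,\omega\,d\mu_*=2W .
\]

The sum $\sum_i\nabla X_i\cdot\nabla\zeta_i$ is the tangential divergence of $\zeta$. It equals $2\omega+\Delta\psi=0$. Hence, \emph{pointwise},
\[
|\nabla(X+\zeta)|^2=2+|\nabla\zeta|^2 .
\]
Apply \eqref{eq:Boch} to the components of $X+\zeta$ and sum. Since $|\nabla_gu|^2d\mu=|\nabla u|^2d\mu_*$, we get
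\[
\int K\,(2+|\nabla\zeta|^2)\,d\mu_*\le2 .
\]
Together with $K\ge k$, this gives \eqref{eq:Kmu}.
\end{proof}

\begin{lemma}\label{lem:lambda}
We have $F(\lambda_1)\le Z\lambda_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:H}, $K\ge c|\phi_1|$ with $c^2=F(\lambda_1)/Z$. Gauss--Bonnet gives $c\int|\phi_1|\,d\mu\le1$. Integration by parts gives
\[
\int|\phi_1||\nabla_g\phi_1|^2d\mu=\frac{\lambda_1}2\int|\phi_1|^3d\mu ,
\]
so \eqref{eq:Boch} implies $c\int|\phi_1|^3d\mu\le\lambda_1$. By Cauchy--Schwarz, $1=(\int\phi_1^2d\mu)^2\le\lambda_1/c^2$.
\end{proof}

\subsection{Transplanting the spherical harmonics}
Let $\HH$ be the space $H^1(S^2)$ modulo constants, with inner product
\[
\langle u,v\rangle=\int\nabla u\cdot\nabla v\,d\mu_*=\int\nabla_gu\cdot\nabla_gv\,d\mu .
\]
Let $Y_{lm}$, $l\ge1$, be real spherical harmonics, orthonormal in $L^2(\mu_*)$, with $Y_{1m}=\sqrt3X_m$. Both $\{\phi_j/\sqrt{\lambda_j}\}$ and $\{Y_{lm}/\sqrt{E_l}\}$ are orthonormal bases of $\HH$. Hence $U_{j,lm}=\langle\phi_j,Y_{lm}\rangle/\sqrt{\lambda_jE_l}$ is an orthogonal matrix. Put
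\[
w_{lj}=\sum_mU_{j,lm}^2,\qquad u_{lj}=E_l/\lambda_j .
\]

\begin{prop}\label{prop:sums}
We have
\begin{equation}\label{eq:moments}
\begin{gathered}
\sum_jw_{lj}=2l+1,\qquad\sum_jw_{lj}(u_{lj}-1)=-\|\eta_l\|^2,\\
\sum_jw_{1j}(u_{1j}-1)^2=3W,
\end{gathered}
\end{equation}
and
\begin{align}
\sum_{l,j}w_{lj}\sqrt{F(E_l)F(\lambda_j)}\;u_{lj}^{1/2}&\le Z,\label{eq:A}\\
\sum_{l,j}w_{lj}\sqrt{F(E_l)F(\lambda_j)}\;u_{lj}^{-1/2}&\le Z(1-kW).\label{eq:B}
\end{align}
\end{prop}

\begin{proof}
The first identity holds because $U$ is orthogonal. The two eigenvalue equations give
\begin{equation}\label{eq:pair}
\int\phi_jY_{lm}\,d\mu=u_{lj}^{1/2}U_{j,lm},\qquad\int\phi_jY_{lm}\,d\mu_*=u_{lj}^{-1/2}U_{j,lm}.
\end{equation}
By Parseval's identity in $L^2(\mu)$ and the addition formula $\sum_mY_{lm}^2=2l+1$,
\[
\sum_jw_{lj}u_{lj}=\sum_m\Big[\int Y_{lm}^2d\mu-\Big(\int Y_{lm}\,d\mu\Big)^2\Big]=2l+1-\|\eta_l\|^2 .
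\]
This is the second identity. By Lemma \ref{lem:bochner},
\[
\langle X_m+\zeta_m,\phi_j\rangle=2\int X_m\phi_j\,d\mu=u_{1j}\langle X_m,\phi_j\rangle .
\]
Parseval's identity in $\HH$ now gives $\sum_jw_{1j}(u_{1j}-1)^2=\frac32\int|\nabla\zeta|^2d\mu_*=3W$.

At each point, the sequences $(\sqrt{F(\lambda_j)}\phi_j)$ and $(\sqrt{F(E_l)}Y_{lm})$ have $\ell^2$ norms $\sqrt q$ and $\sqrt Z$. Since $U$ is orthogonal, \eqref{eq:H} implies
\[
\sum_{j,l\le N}\sum_mU_{j,lm}\sqrt{F(E_l)F(\lambda_j)}\,\phi_jY_{lm}\le\sqrt{qZ}\le ZK .
\]
Integrate against $\mu$ and against $\mu_*$, using \eqref{eq:pair}, Gauss--Bonnet and \eqref{eq:Kmu}. The resulting terms are nonnegative, so we may let $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: power-law coefficients}
Let $F=\lambda^{-p}$. The summands in \eqref{eq:A} and \eqref{eq:B} are $E_l^{-p}w_{lj}u_{lj}^{(p\pm1)/2}$.

\medskip\noindent{\bf Step 1: $p\ge3$.}
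Put $\nu=(p+1)/2\ge2$. Bernoulli's inequality for $u^{\nu-1}$ gives
\[
u^\nu\ge1+\nu(u-1)+(\nu-1)(u-1)^2\qquad(u>0).
\]
Insert this in \eqref{eq:A}, keeping the quadratic term only for $l=1$. By \eqref{eq:moments},
\[
3(\nu-1)2^{-p}W\le\nu\sum_{l\ge2}E_l^{-p}\|\eta_l\|^2\le2\nu\,6^{-p}W .
\]
This is impossible, since $\nu\le2(\nu-1)$ and $W>0$.

\medskip\noindent{\bf Step 2: $1<p<3$.}
Put $\vartheta=(p-1)/2\in(0,1)$. The inequality of arithmetic and geometric means gives
\[
(1-\vartheta)u^{(p+1)/2}+\vartheta u^{(p-1)/2}\ge u .
\]
Take the corresponding combination of \eqref{eq:A} and \eqref{eq:B}. By \eqref{eq:moments},
\[
\vartheta kZW\le\sum_{l\ge2}E_l^{-p}\|\eta_l\|^2\le\frac W2\sup_{E\ge2}\frac{E-2}{E^p}=\frac W2\,\vartheta^{p-1}p^{-p}.
\]
Thus $(p-1)kZ\le p^{-p}$. On the other hand, $q=\Gamma(p)^{-1}\int_0^\infty t^{p-1}q_t\,dt$. So \eqref{eq:Hmin} and \eqref{eq:CY} give
\[
kZ\ge k^2Z\ge\frac1{\Gamma(p)}\int_0^1t^{p-1}\Big(\frac1t-1\Big)dt=\frac1{(p-1)\Gamma(p+1)} .
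\]
Hence $\Gamma(p+1)\ge p^p$, which is false for $p>1$. \qed

\subsection{Proof of Theorem \ref{thm:main}: real-analytic metrics}
Now let $F=e^{-T\lambda}$. Define
\[
\Theta(k,T)=\ln b(k)-\Big(T-\frac23\Big)r(k)\Big(1+\frac1{b(k)}\Big)-\ln(k^2Z_T).
\]
By \eqref{eq:Hmin}, \eqref{eq:CY} and Lemma \ref{lem:LY},
\begin{gather}
\Omega(kT)-T\le k^2(\Omega(T)-T),\label{eq:small}\\
\Theta(k,T)\le0\qquad\text{if }T\ge2/3.\label{eq:Theta}
\end{gather}

\medskip\noindent{\bf Step 1: $T\le1.14$.}
Suppose first that $k\ge0.8$. The derivative of $(\Omega(t)-T)/t^2$ is $(2T-\Xi(t))/t^3$, where $\Xi=2\Omega-t\Omega'$. By Lemma \ref{lem:Omega}(ii) it is negative for $0.8T\le t\le T$. Comparing $t=kT$ with $t=T$ contradicts \eqref{eq:small}.

Suppose next that $k<0.8$ and $T\le2/3$. Then \eqref{eq:small} and Lemma \ref{lem:Omega}(i) give
\[
1-T+kT/3-k^2(1-T/2)\le0 .
\]
But the left side is concave in $k$, and it is positive at $k=0$ and at $k=0.8$.

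Finally, if $k<0.8$ and $2/3\le T\le1.14$, then Lemma \ref{lem:table} gives $\Theta(k,T)\ge\Theta(0.815,1.17)>0$. This contradicts \eqref{eq:Theta}.

\medskip\noindent{\bf Step 2: an inequality for $T\ge1.14$.}
Lemma \ref{lem:lambda} says that $e^{(2-\lambda_1)T}\le\lambda_1e^{2T}Z_T$. The factor $e^{2T}Z_T$ decreases in $T$. It is less than $3.053$ at $T=1.14$, and less than $3.015$ at $T=1.47$. Since $e^{1.14}>3.12$ and $e^{0.85\cdot1.47}>3.48>1.15\cdot3.015$, we obtain
\begin{equation}\label{eq:l1}
\lambda_1>1\quad\text{for }T\ge1.14,\qquad\lambda_1>1.15\quad\text{for }T\ge1.47 .
\end{equation}

Fix $\theta$ with $0\le\theta\le\min(1,2T/3)$, and put
\[
G_\tau(u)=(u^{1/2}+\theta u^{-1/2})\,e^{\tau(1-1/u)} .
\]
The tangent line of $G_\tau$ at $u=1$ is
\[
L_\tau(u)=1+\theta+\kappa_\tau(u-1),\qquad\kappa_\tau=(1+\theta)\tau+\frac{1-\theta}2 .
\]
Adding $\theta$ times \eqref{eq:B} to \eqref{eq:A}, and writing $\tau_l=TE_l/2$, we find
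\begin{equation}\label{eq:mix}
\sum_le^{-TE_l}\sum_jw_{lj}G_{\tau_l}(u_{lj})\le Z_T(1+\theta-\theta kW).
\end{equation}

For $l\ge2$ we have $\tau_l\ge3T$, and $u_{lj}<E_l=2\tau_l/T$ by \eqref{eq:l1}. So Lemma \ref{lem:G}(i) allows us to replace $G_{\tau_l}$ by $L_{\tau_l}$ in \eqref{eq:mix}. For $l=1$, suppose that a real number $c$ satisfies
\begin{equation}\label{eq:c}
G_T(u)\ge L_T(u)+c(u-1)^2\qquad(0<u\le2/\lambda_1).
\end{equation}
Then \eqref{eq:mix} and \eqref{eq:moments} give
\[
(3ce^{-2T}+\theta kZ_T)\,W\le\sum_{l\ge2}\kappa_{\tau_l}e^{-TE_l}\|\eta_l\|^2\le2\kappa_{3T}e^{-6T}W .
\]
The last step holds because $(E-2)\kappa_{TE/2}\,e^{-TE}$ decreases for $E\ge6$. Since $W>0$ and $Z_T\ge3e^{-2T}+5e^{-6T}$, we conclude that
\begin{equation}\label{eq:key}
c+\theta k\Big(1+\frac53e^{-4T}\Big)\le\frac23\,\kappa_{3T}\,e^{-4T}.
\end{equation}

\medskip\noindent{\bf Step 3: $T\ge1.47$.}
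Take $\theta=0$. By \eqref{eq:l1}, $2/\lambda_1<1.74$. So Lemma \ref{lem:G}(ii) gives \eqref{eq:c} with $c=0.01$. The right side of \eqref{eq:key} is $(2T+\frac13)e^{-4T}<0.0092$, a contradiction.

\medskip\noindent{\bf Step 4: $1.14\le T\le1.47$.}
Take $\theta=2T/3$. By Lemma \ref{lem:G}(iii) and Taylor's formula, \eqref{eq:c} holds with $c=-0.228\,e^TT^{-3/2}$. After division by $\theta$, the inequality \eqref{eq:key} becomes $\Upsilon(k,T)\le0$, where
\[
\Upsilon(k,T)=k-0.342\,e^TT^{-5/2}-\Big(2T+\frac83+\frac1{2T}-\frac{5k}3\Big)e^{-4T}.
\]
Thus $\Upsilon\le0$ bounds $k$ from above, while \eqref{eq:Theta} bounds it from below. Lemma \ref{lem:table} shows that the two bounds are incompatible. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Conclusion}
We have determined the exponential rate of $P_2(a)$ in all dimensions. On $S^2$ we have found its optimal value at fixed area, for heat-kernel and for power-law coefficients. We do not claim that the power of $a$ in the upper bound of Theorem \ref{thm:rate} is optimal.

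\subsection{Further questions}
The functions $e^{-T\lambda}$ and $\lambda^{-p}$ are completely monotone. It is natural to ask whether Theorem \ref{thm:main} holds for every completely monotone $F$ with $Z<\infty$. This does not follow by superposition, because the point at which $q_T/K^2$ is maximal depends on $T$. Our argument also does not decide whether the round metric minimizes the heat trace for all times.

\appendix

\section{Elementary estimates}\label{app}

All numerical assertions below are evaluations of explicit functions at finitely many points. We sum $Z_t$ numerically only for $t\ge2/3$, where the terms with $l\ge6$ contribute less than $10^{-10}$.

\begin{lemma}\label{lem:Omega}
{\rm(i)} For $0<t\le2/3$, we have $1+t/3+t^2/15\le\Omega(t)\le1+t/2$.

{\rm(ii)} For $0<t\le1.14$, we have $\Xi(t)=2\Omega(t)-t\Omega'(t)>\min(2.5t,\,2.28)$.
\end{lemma}

\begin{proof}
(i) We have $e^{-t/4}(1+Z_t)=\sum_{l\ge0}\varphi(l+\frac12)$, where $\varphi(y)=2ye^{-ty^2}$. The midpoint Euler--Maclaurin formula gives the classical expansion
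\[
e^{-t/4}\Omega(t)=1+\frac t{12}+\frac{7t^2}{480}+\frac{31t^3}{8064}+\frac{127t^4}{92160}+\varepsilon .
\]
In terms of the Bernoulli number $B_8=-1/30$ and the Hermite polynomial $H_9$, the remainder satisfies
\[
|\varepsilon|\le t\,\frac{|B_8|}{8!}\int_0^\infty|\varphi^{(8)}|
=\frac{t^4}{30\cdot8!}\int_0^\infty|H_9(y)|e^{-y^2}dy
\le\frac{t^4\sqrt{2^9\,9!\,\pi}}{60\cdot8!}<\frac{t^4}{100}.
\]
Here we used Cauchy--Schwarz. So for $t\le2/3$ the sum of the last three terms lies between $-0.002t^3$ and $0.012t^3$. Multiplying the lower estimate by $1+t/4+t^2/32\le e^{t/4}$ gives the lower bound. The resulting upper estimate for $\Omega$ is convex in $t$, equals $1$ at $t=0$, and is less than $4/3$ at $t=2/3$. This gives the upper bound.

(ii) The function
\[
\Xi(t)/t=\sum_{l\ge0}(2l+1)(1+tE_l)e^{-tE_l}
\]
is decreasing, and it exceeds $2.534$ at $t=0.9$. This settles $t\le0.9$ and shows that $\Xi(0.9)>2.28$. It remains to check that $\Xi'>0$ on $[0.9,1.14]$.

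We have $\Xi'=\sum_{l\ge0}(2l+1)\chi(tE_l)$, where $\chi(y)=(1+y-y^2)e^{-y}$ decreases on $[0,3]$ and increases on $[3,\infty)$. On $[t_1,t_2]$, we bound the term $l=1$ from below at $t_2$, and the terms $l\ge2$ at $t_1$. This gives $\Xi'>1-0.407-0.530$ on $[0.9,1]$, and $\Xi'>1-0.589-0.366$ on $[1,1.14]$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $T\ge1.14$ and $0\le\theta\le\min(1,2T/3)$.

{\rm(i)} If $\tau\ge3T$, then $G_\tau\ge L_\tau$ on $(0,2\tau/T]$.

{\rm(ii)} If $\theta=0$ and $T\ge1.47$, then $G_T(u)\ge L_T(u)+0.01(u-1)^2$ on $(0,1.74]$.

{\rm(iii)} If $\theta=2T/3$, then $G_T''\ge-0.456\,e^TT^{-3/2}$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
With $y=u/\tau$, direct differentiation gives
\begin{equation}\label{eq:G2}
G_\tau''(u)=e^\tau\tau^{-3/2}e^{-1/y}y^{-9/2}\Big[y\Big(1-y-\frac{y^2}4\Big)+\frac\theta\tau\Big(1-3y+\frac{3y^2}4\Big)\Big].
\end{equation}

(i) Here $\theta/\tau\le2/9$. The bracket in \eqref{eq:G2} is concave for $y>0$ and positive on $(0,1/3]$. Thus $G_\tau$ is convex up to a point $u>\tau/3>1$ and concave afterwards. It therefore suffices to check the endpoint $u=2\tau/T$. There
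\[
G_\tau\ge\sqrt u\,e^{\tau-T/2},\qquad L_\tau\le\kappa_\tau u\le2\tau u .
\]
So we need $e^{\tau-T/2}\ge2\tau\sqrt{2\tau/T}$. Since $e^\tau\tau^{-3/2}$ increases for $\tau\ge3/2$, it is enough to take $\tau=3T$. The inequality then reads $e^{5T/2}\ge6\sqrt6\,T$. It holds at $T=1.14$, where $17.2>16.8$, and hence for all larger $T$.

(ii) We have $\partial_T(G_T-L_T)=(u-1)(G_T/u-1)$, and
\[
\ln(G_T/u)=T(1-1/u)-\tfrac12\ln u
\]
has the sign of $u-1$ on $(0,2]$. So it suffices to take $T=1.47$. By \eqref{eq:G2}, $G_T''$ is first positive and then negative. Where it is positive,
\[
u^2(\ln G_T'')'=T-\frac{7u}2-\frac{u^2(T+u/2)}{T^2-Tu-u^2/4}
\]
is decreasing. Hence $\{G_T''\ge0.02\}$ is an interval. It contains $1$, because $G_T''(1)=T^2-T-\frac14>0.44$.

The function $G_T-L_T-0.01(u-1)^2$ has a double zero at $1$, is convex on this interval, and is concave on either side of it. It tends to $0.96$ as $u\to0$, and it exceeds $0.001$ at $u=1.74$. So it is nonnegative on $(0,1.74]$.

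(iii) By \eqref{eq:G2}, $G_T''=e^TT^{-3/2}\Phi(y)$, where
\[
\Phi(y)=e^{-1/y}y^{-9/2}\Big(\frac23-y-\frac{y^2}2-\frac{y^3}4\Big).
\]
The derivative $\Phi'$ has the sign of $\frac23-4y+3y^2+y^3+\frac38y^4$. This polynomial is convex for $y>0$, positive at $0$, negative at $0.7845$ and positive at $0.7846$. Since $\Phi(0+)=0$, the minimum of $\Phi$ is attained in $[0.7845,0.7846]$. On that interval $e^{-1/y}y^{-9/2}<0.8333$, and the cubic factor lies in $(-0.5466,0)$. Hence $\Phi>-0.456$.
\end{proof}

\begin{lemma}\label{lem:table}
On $(0,1]\times[2/3,1.47]$ the function $\Theta$ decreases in both variables, and $\Theta(0.815,1.17)>0$. At each point of $(0,1]\times[1.14,1.47]$, at least one of $\Theta$ and $\Upsilon$ is positive.
\end{lemma}

\begin{proof}
The quantity $r(1+1/b)$ decreases in $k$ and exceeds $2.54$ at $k=1$. The quantity $-\partial_T\ln Z_T$ decreases in $T$ and is less than $2.45$ at $T=2/3$. So $\partial_T\Theta<0$.

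For $k\le1$ we have $0\le b'\le0.43$, $k/b\le1.2$, $k/b^2\le1.44$, $r\le3/2$ and $|r'|\le1/3$. Therefore
\begin{align*}
k\,\partial_k\Theta&=\frac{kb'}b+\Big(T-\frac23\Big)\Big[-kr'\Big(1+\frac1b\Big)+\frac{rkb'}{b^2}\Big]-2\\
&\le0.52+0.81\,(0.74+0.93)-2<0 .
\end{align*}

On $(0,1]\times[1.14,1.47]$ the function $\Upsilon$ increases in both variables. Indeed, $e^TT^{-5/2}$ decreases there, and the coefficient of $e^{-4T}$ is at least $3$ and has $T$-derivative at most $2$. Direct evaluation gives the following values.
\[
\begin{array}{c|c|c|c}
[T_-,T_+]&k_0&\Upsilon(k_0,T_-)&\Theta(k_0,T_+)\\\hline
{[1.14,1.17]}&0.815&>0.002&>0.004\\
{[1.17,1.21]}&0.785&>0.002&>0.011\\
{[1.21,1.26]}&0.750&>0.004&>0.013\\
{[1.26,1.32]}&0.710&>0.004&>0.010\\
{[1.32,1.38]}&0.665&>0.002&>0.011\\
{[1.38,1.43]}&0.630&>0.003&>0.006\\
{[1.43,1.47]}&0.602&>0.001&>0.001
\end{array}
\]
Let $T\in[T_-,T_+]$. If $k\ge k_0$, then $\Upsilon(k,T)\ge\Upsilon(k_0,T_-)>0$. If $k\le k_0$, then $\Theta(k,T)\ge\Theta(k_0,T_+)>0$.
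\end{proof}

\end{document}
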